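\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\He}{\mathrm{He}}

\title[Non-similarity of Gaussian Hopf quotients]{A short proof that the Gaussian pyramid and its Hopf quotients are non-similar}
\author{Claude}
\date{Autonomous unpublished manuscript}

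\begin{document}

\begin{abstract}
Shioya and Yokota proved that the Gaussian pyramid and its quotients by $\Z_2$ and $U(1)$ are pairwise non-similar. We give a short proof whose only analytic inputs are Gaussian concentration and Parseval's identity. The main observation is that a $U(1)$-invariant $1$-Lipschitz function with nearly half-normal distribution is close to a function with Lipschitz constant at most about $1/\sqrt2$, which concentration forbids.
\end{abstract}

\maketitle

\section*{Introduction}

Spheres, real projective spaces and complex projective spaces have nontrivial limits as the dimension grows, provided that their size grows like the square root of the dimension. It is natural to ask how much of the difference between the three families remains in these limits. In this paper we show that the difference is visible in the distributions of single Lipschitz functions, by a short argument.

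The limits are taken in Gromov's space of \emph{pyramids} \cite[Chapter~$3\frac12$]{Gromov}, which compactifies the space of metric measure spaces. Shioya \cite{ShioyaBook,ShioyaCP} identified them as the Gaussian pyramid $\Gamma^\infty$ and its quotients $\Gamma^\infty/\Z_2$ and $\Gamma^\infty/U(1)$. Gaussian pyramids and their quotients also occur as limits of Stiefel and flag manifolds, by Shioya and Takatsu \cite{ShioyaTakatsu}, and of classical groups, by Cacciatori, Shioya, Ursino and Yokota \cite{CSUY}. Esaki, Kazukawa and Mitsuishi \cite{EKM} introduced invariants for telling such limits apart.

Pyramids $\mathcal P$ and $\mathcal Q$ are called \emph{similar} if $\mathcal Q$ equals the rescaling $a\mathcal P$ for some $a>0$. According to \cite{SY}, the following question goes back to Tomohiro Fukaya, around 2014.

\medskip\noindent
\textbf{Problem.}
Can two of these three limits be similar?

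\medskip
Shioya and Yokota recently showed that they cannot.

\begin{introtheorem}[Shioya--Yokota \cite{SY}]\label{thm:main}
No two of $\Gamma^\infty$, $\Gamma^\infty/\Z_2$ and $\Gamma^\infty/U(1)$ are similar.
\end{introtheorem}

Their proof, the only earlier one that we know, has three parts. It computes the Poincar\'e constants of the quotient pyramids, using the theory of \cite{EKM}. It determines the asymptotics of the separation distances, using a limit formula of Ozawa and Shioya \cite{OzawaShioya}. Finally, it excludes the half-normal line from $\Gamma^\infty/U(1)$. For this, centered squares of Lipschitz functions are approximated in $L^3$ by quadratic forms, with the help of hypercontractivity, and the forms are diagonalized in order to compare third moments.

We work instead with the set $\M(\mathcal P)$ of weak limits of distributions of $1$-Lipschitz functions on members of $\mathcal P$. Let $\gamma^k$ be the standard Gaussian measure on $\R^k$, and let $\chi_k$ be the distribution of $|x|$ under $\gamma^k$. Thus $\chi_1$ is the half-normal distribution. We first dispose of the scale.

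\begin{introtheorem}\label{thm:scale}
If $\mathcal P$ and $\mathcal Q$ are among the three pyramids and $\M(a\mathcal P)=\M(\mathcal Q)$ with $a>0$, then $a=1$.
\end{introtheorem}

The reason is that all three sets contain $\chi_2$, while Gaussian concentration prevents them from containing an enlarged copy of any $\chi_k$. It then remains to see that the three sets are different.

\begin{introtheorem}\label{thm:strict}
We have
\[
 \M(\Gamma^\infty/U(1))\subsetneq\M(\Gamma^\infty/\Z_2)\subsetneq\M(\Gamma^\infty).
\]
The first two sets are distinguished by $\chi_1$, and the last two by $\gamma^1$.
\end{introtheorem}

The main step is the exclusion of $\chi_1$. Given a $U(1)$-invariant $1$-Lipschitz function $f\ge0$ on $\C^n$, let $Ax$ be the best linear approximation to the vector field $f\nabla f$. We show that $g(x)=|Ax|$ satisfies
\[
 \E(f-g)^2\le2\,\E f^2-\Var(f^2),
 \qquad
 \Lip(g)^2\le\tfrac12\,\E f^2 .
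\]
For half-normal moments, the two right-hand sides are $0$ and $1/2$. So if $\chi_1$ could be approached by such functions, then an enlarged copy of $\chi_1$ could be approached by $1$-Lipschitz functions. This is the possibility already ruled out in fixing the scale. The argument needs no Poincar\'e constants or separation distances of pyramids, and no hypercontractivity, diagonalization or third-moment comparison.

Several ideas are taken from \cite{SY}: the half-normal example, the use of radial functions and of Gaussian concentration, and the application of the gap between Hermite degrees two and four to $f^2$. What we add is the direct determination of the scale and the replacement of $f$ itself by a function with a smaller Lipschitz constant. No result of \cite{SY} is assumed. We recover the strict containment of the quotient pyramids proved there, but we do not recompute the two numerical invariants.

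Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:lemmas} contains three standard lemmas with their proofs. Section~\ref{sec:scale} proves Theorem~\ref{thm:scale}. Section~\ref{sec:separation} proves Theorem~\ref{thm:strict} and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{mm-Spaces and pyramids}
Our conventions are those of \cite{ShioyaBook}. An \emph{mm-space} $X$ is a complete separable metric space $(X,d_X)$ with a Borel probability measure $\mu_X$ of full support, considered up to measure-preserving isometry. We write $Y\prec X$ if some $1$-Lipschitz map $X\to Y$ pushes $\mu_X$ forward to $\mu_Y$.

\begin{definition}[Box distance]\label{def:box}
For mm-spaces $X$ and $Y$, the number $\Box(X,Y)$ is the infimum of the $\varepsilon>0$ with the following property. There are Borel maps $\varphi\colon[0,1)\to X$ and $\psi\colon[0,1)\to Y$ that push Lebesgue measure forward to $\mu_X$ and $\mu_Y$, and a Borel set $I_0\subset[0,1)$ of measure at least $1-\varepsilon$, such that
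\[
 |d_X(\varphi(s),\varphi(t))-d_Y(\psi(s),\psi(t))|\le\varepsilon
 \qquad(s,t\in I_0).
\]
\end{definition}

A \emph{pyramid} is a nonempty $\Box$-closed family of mm-spaces that is downward closed and upward directed for $\prec$. For $a>0$, we put $aX\coloneqq(X,ad_X,\mu_X)$ and $a\mathcal P\coloneqq\{aX\mid X\in\mathcal P\}$.

\subsection{The Gaussian pyramid and its quotients}
Let $G$ be one of the groups $\{1\}$, $\Z_2=\{\pm1\}$ and $U(1)$. Put $E_n\coloneqq\R^n$ in the first two cases and $E_n\coloneqq\C^n=\R^{2n}$ in the third, with the Euclidean norm $|\cdot|$ and the standard Gaussian measure. The group $G$ acts on $E_n$ by scalar multiplication. The orbit space $E_n/G$ is an mm-space with the image measure and the distance $d([x],[y])\coloneqq\min_{\omega\in G}|x-\omega y|$.

\begin{definition}[Gaussian pyramids]
The pyramid $\Gamma^\infty/G$ is the $\Box$-closure of
\[
 \{Y\mid Y\prec E_n/G\text{ for some }n\ge1\}.
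\]
We write $\Gamma^\infty$ for $\Gamma^\infty/\{1\}$.
\end{definition}

For functions on Euclidean spaces, the distribution, the expectation $\E$ and the variance $\Var$ always refer to the standard Gaussian measure. The Lipschitz constant of $f$ is denoted by $\Lip(f)$. Gradients exist almost everywhere for locally Lipschitz functions, and are understood in this sense.

\subsection{Measurements}
We use the following form of the $1$-measurement (cf.\ \cite{ShioyaBook}).

\begin{definition}[Measurement]
For a pyramid $\mathcal P$, let $\M(\mathcal P)$ be the closure of
\[
 \{f_*\mu_X\mid X\in\mathcal P,\ f\colon X\to\R\text{ is $1$-Lipschitz}\}
\]
in the space of Borel probability measures on $\R$ with the weak topology.
\end{definition}

Let $D_a\nu$ denote the image of a measure $\nu$ under $t\mapsto at$. A function $f$ is $1$-Lipschitz on $X$ exactly when $af$ is $1$-Lipschitz on $aX$. Hence
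\begin{equation}\label{eq:homogeneous}
 \M(a\mathcal P)=D_a\M(\mathcal P)\qquad(a>0).
\end{equation}

\section{Approximation and Gaussian estimates}\label{sec:lemmas}

\subsection{Reduction to invariant functions}

The first lemma removes pyramids from the problem. Its proof uses McShane's extension formula \cite{McShane}.

\begin{lemma}\label{lem:reduction}
The set $\M(\Gamma^\infty/G)$ consists of the weak limits of distributions of $G$-invariant $1$-Lipschitz functions on the spaces $E_n$, $n\ge1$.
\end{lemma}

\begin{proof}
A $G$-invariant $1$-Lipschitz function on $E_n$ descends to a $1$-Lipschitz function on $E_n/G$ with the same distribution. This gives one inclusion.

Conversely, let $f$ be $1$-Lipschitz on $X\in\Gamma^\infty/G$, and let $0<\varepsilon<1$. Choose $Y\prec E_n/G$ with $\Box(X,Y)<\varepsilon$, take $\varphi,\psi,I_0$ as in Definition~\ref{def:box}, and put
\[
 g(y)\coloneqq\inf_{s\in I_0}\{f(\varphi(s))+d_Y(\psi(s),y)\}\qquad(y\in Y).
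\]
For $t\in I_0$ we have $f(\varphi(t))-\varepsilon\le g(\psi(t))\le f(\varphi(t))$. Thus $g$ is finite and $1$-Lipschitz, and $g_*\mu_Y$ is within Prokhorov distance $\varepsilon$ of $f_*\mu_X$. The pullback of $g$ along $E_n\to E_n/G\to Y$ is $G$-invariant and $1$-Lipschitz, and has distribution $g_*\mu_Y$. Let $\varepsilon\to0$ and take closures.
\end{proof}

Since $\{1\}\subset\Z_2\subset U(1)$, the lemma gives
\begin{equation}\label{eq:chain}
 \M(\Gamma^\infty/U(1))\subset\M(\Gamma^\infty/\Z_2)\subset\M(\Gamma^\infty).
\end{equation}
The functions $|z|$ on $\C$, $|x|$ on $\R$ and $x$ on $\R$ show that
\begin{equation}\label{eq:members}
 \chi_2\in\M(\Gamma^\infty/U(1)),\qquad
 \chi_1\in\M(\Gamma^\infty/\Z_2),\qquad
 \gamma^1\in\M(\Gamma^\infty).
\end{equation}

\subsection{Tails of limit distributions}

\begin{theorem}[Gaussian concentration \cite{Borell,SudakovTsirelson}; see also \cite{Ledoux}]\label{thm:concentration}
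A $1$-Lipschitz function $f$ on $\R^n$ with median $m$ satisfies $\gamma^n(|f-m|>t)\le2e^{-t^2/2}$ for all $t>0$.
\end{theorem}

\begin{lemma}\label{lem:tail}
Let $f_j$ be $1$-Lipschitz functions on $\R^{n_j}$ whose distributions converge weakly to $\nu$.
\begin{enumerate}
\item Each moment of $f_j$ converges to the corresponding moment of $\nu$.
\item If $\nu=D_a\chi_k$ with $a>0$ and $k\ge1$, then $a\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By tightness, the medians of the $f_j$ lie in a fixed interval $[-R,R]$. So
\[
 \gamma^{n_j}(|f_j|>R+t)\le2e^{-t^2/2}\qquad(j\ge1,\ t>0).
\]
Each power of the sequence is therefore uniformly integrable, which proves (1). By the Portmanteau theorem, $\nu$ obeys the same tail bound, so $\int e^{cs^2}\,d\nu(s)<\infty$ for all $c<1/2$. For $\nu=D_a\chi_k$ and $c=1/(2a^2)$, this integral is $\int e^{|x|^2/2}\,d\gamma^k(x)=\infty$. Hence $1/(2a^2)\ge1/2$, which proves (2).
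\end{proof}

\subsection{A Poincar\'e inequality for even functions}

The next lemma is the even counterpart of the improved Poincar\'e inequality of Goldstein, Nourdin and Peccati \cite{GNP}. An equivalent estimate, phrased in terms of quadratic forms, appears in \cite[Section~5.2]{SY}. The resulting bound $\Var(u)\le\frac12\E|\nabla u|^2$ is well known; see \cite{CFM}.

\begin{lemma}\label{lem:even}
Let $u\colon\R^n\to\R$ be even and locally Lipschitz, with $u$ and $\nabla u$ of at most polynomial growth. Let $\ell$ be the orthogonal projection of $\nabla u$ in $L^2(\gamma^n;\R^n)$ onto the subspace of linear maps. Then
\[
 4\Var(u)\le\E|\nabla u|^2+\E|\ell|^2\le2\,\E|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Define the Hermite polynomials by $\He_0=1$ and $\He_{k+1}(t)=t\He_k(t)-\He_k'(t)$. The products $h_\alpha(x)\coloneqq\prod_i\He_{\alpha_i}(x_i)/\sqrt{\alpha_i!}$, indexed by multi-indices $\alpha$, form an orthonormal basis of $L^2(\gamma^n)$ \cite[Section~1.1]{Nualart}. Put $c_\alpha\coloneqq\E[uh_\alpha]$, and let $e_i$ be the $i$th unit multi-index. Integration by parts gives
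\[
 \E[(\partial_iu)h_\alpha]=\E[u(x_ih_\alpha-\partial_ih_\alpha)]=\sqrt{\alpha_i+1}\,c_{\alpha+e_i}.
\]
The $h_\alpha$ with $|\alpha|=1$ are the coordinate functions. Parseval's identity thus yields
\[
 \Var(u)=\sum_{\alpha\ne0}c_\alpha^2,\qquad
 \E|\nabla u|^2=\sum_\alpha|\alpha|c_\alpha^2,\qquad
 \E|\ell|^2=2\sum_{|\alpha|=2}c_\alpha^2 .
\]
If $|\alpha|$ is odd, then $h_\alpha$ is odd and $c_\alpha=0$. Every other $c_\alpha^2$ with $\alpha\ne0$ has coefficient at least $4$ in $\E|\nabla u|^2+\E|\ell|^2$. This is the first inequality, and the second holds because $\ell$ is a projection of $\nabla u$.
\end{proof}

\section{The scale factor of a similarity}\label{sec:scale}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
By \eqref{eq:chain} and \eqref{eq:members}, both $\M(\mathcal P)$ and $\M(\mathcal Q)$ contain $\chi_2$ and are contained in $\M(\Gamma^\infty)$. By \eqref{eq:homogeneous}, the assumption says that $D_a\M(\mathcal P)=\M(\mathcal Q)$. Hence $D_a\chi_2$ and $D_{1/a}\chi_2$ both belong to $\M(\Gamma^\infty)$. Lemmas~\ref{lem:reduction} and~\ref{lem:tail}(2) give $a\le1$ and $1/a\le1$.
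\end{proof}

\section{Separation of the three pyramids}\label{sec:separation}

\subsection{Invariance lowers the Lipschitz constant}

\begin{proposition}\label{prop:key}
For every $U(1)$-invariant $1$-Lipschitz function $f$ on $\C^n$, there is a function $g\colon\C^n\to\R$ such that
\[
 \E(|f|-g)^2\le2\,\E f^2-\Var(f^2),
 \qquad
 \Lip(g)^2\le\tfrac12\,\E f^2 .
\]
\end{proposition}

\begin{proof}
Put $V\coloneqq f\nabla f=\frac12\nabla(f^2)$, so that $|V|\le|f|$ almost everywhere. Let $x\mapsto Ax$ be the orthogonal projection of $V$ in $L^2(\gamma^{2n};\R^{2n})$ onto the real-linear maps, and set $g(x)\coloneqq|Ax|$.

The projection property gives $\E g^2=\E\langle V(x),Ax\rangle\le\E[|f|g]$. Expanding the square, we get
\begin{equation}\label{eq:close}
 0\le\E(|f|-g)^2\le\E f^2-\E g^2 .
\end{equation}
Lemma~\ref{lem:even}, applied to the even function $f^2$, gives
\[
 \Var(f^2)\le\E|V|^2+\E g^2\le\E f^2+\E g^2 .
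\]
Together these prove the first assertion.

Let $J$ be multiplication by $i$. The isometry $W\mapsto J^{-1}\circ W\circ J$ of $L^2(\gamma^{2n};\R^{2n})$ preserves the subspace of linear maps, and it fixes $V$ because $f\circ J=f$. It therefore fixes the projection of $V$, that is, $AJ=JA$. For any unit vector $e$, the vectors $e$ and $Je$ are orthonormal in $\R^{2n}$. Consequently, by \eqref{eq:close},
\[
 2|Ae|^2=|Ae|^2+|AJe|^2\le\tr(A^{\mathsf T}A)=\E g^2\le\E f^2 .
\]
Since $\Lip(g)\le\max_{|e|=1}|Ae|$, the second assertion follows.
\end{proof}

\subsection{The three pyramids differ at every scale}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
In view of \eqref{eq:chain} and \eqref{eq:members}, there are two distributions to exclude.

By Lemma~\ref{lem:even}, an even $1$-Lipschitz function has variance at most $1/2$. By Lemmas~\ref{lem:reduction} and~\ref{lem:tail}(1), so does every element of $\M(\Gamma^\infty/\Z_2)$. Hence $\gamma^1$ is not in this set.

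Suppose that $\chi_1\in\M(\Gamma^\infty/U(1))$. Lemma~\ref{lem:reduction} provides $U(1)$-invariant $1$-Lipschitz functions $f_j$ whose distributions converge to $\chi_1$. The distributions of $|f_j|$ have the same limit. By Lemma~\ref{lem:tail}(1), $\E f_j^2\to1$ and $\E f_j^4\to3$, so $\Var(f_j^2)\to2$. The functions $g_j$ given by Proposition~\ref{prop:key} then satisfy
\[
 \E(|f_j|-g_j)^2\longrightarrow0,
 \qquad
 \limsup_{j\to\infty}\Lip(g_j)\le1/\sqrt2 .
\]
Fix $1<a<\sqrt2$. The functions $ag_j$ are $1$-Lipschitz for large $j$, and their distributions converge to $D_a\chi_1$. This contradicts Lemma~\ref{lem:tail}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal P$ and $\mathcal Q$ be two different entries of the list, and suppose that $a\mathcal P=\mathcal Q$. Theorem~\ref{thm:scale} forces $a=1$. Then $\M(\mathcal P)=\M(\mathcal Q)$, contrary to Theorem~\ref{thm:strict}.
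\end{proof}

\begin{remark}
The natural maps $\R^{2n}\to\R^{2n}/\Z_2\to\C^n/U(1)$ are $1$-Lipschitz and measure-preserving, as are the maps $\R^n\to\R^n/\Z_2$. So the pyramids themselves are nested, and Theorem~\ref{thm:strict} gives
\[
 \Gamma^\infty/U(1)\subsetneq\Gamma^\infty/\Z_2\subsetneq\Gamma^\infty .
\]
The first strict inclusion is \cite[Theorem~4]{SY}.
\end{remark}

\end{document}
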